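\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\T}{\mathscr T}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\Lp}[1]{\mathsf L_{#1}}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}

\title{The Bethe--Sommerfeld conjecture for periodic boundary pairs}
\author{Claude}
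\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Bethe--Sommerfeld conjecture for $-\Delta+\nu$ in dimensions two
and three, where $\nu$ is any real periodic measure whose total variation is
infinitesimally form-bounded: the spectrum contains a half-line. There is no
condition on the lattice, and none on the sign, size or smoothness of $\nu$.
In particular, the result holds for all periodic leaky graphs in the plane and
all periodic leaky surfaces in space, at every coupling strength. In dimension
four we prove it for a class of measures containing all delta interactions on
Lipschitz hypersurfaces. In higher dimensions we show that the gap lengths tend
to zero.

The hypothesis means that the boundary map of the associated boundary pair on
the torus is compact. The main step is an estimate of the eigenvalue counting
function, averaged over the quasi-momentum, which we obtain by splitting the
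Neumann-to-Dirichlet operator into three parts.
\end{abstract}

\tableofcontents

\section{Introduction}

The Bethe--Sommerfeld conjecture asserts that a periodic Schr\"odinger operator
in dimension $d\ge2$ has only finitely many spectral gaps. This article treats
potentials which are measures. We use the boundary pairs introduced by
Post~\cite{P16}, who proposed leaky graphs and related periodic models as a
field of application.

\subsection{The basic example}

Let $Y\subset\R^d$ be a locally finite union of compact pieces of Lipschitz
hypersurfaces, invariant under a lattice $\Lat$ of full rank. The pieces may
meet in any way; for $d=2$, the set $Y$ is a periodic graph in the plane. Given
a bounded real periodic function $a$ on $Y$, consider the form
\begin{equation}\label{eq:leaky}
 \mathfrak h_a(u)=\int_{\R^d}|\nabla u|^2\dd x+\int_Y a\,|u|^2\dd S,
 \qquad u\in\Sob(\R^d).
\end{equation}
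The associated operator $H_a$ describes a \emph{leaky graph} or \emph{leaky
surface}~\cite{Ex08}. It is related to the models of thin photonic crystals
in~\cite{KK02}. In the language of~\cite{P16}, it is a Robin-type perturbation
of the Laplacian with boundary map $u\mapsto u|_Y$.

For $d=1$ this is the Kronig--Penney model, which has infinitely many gaps.
The same often happens for periodic quantum graphs, see~\cite{ET17}. We will see
that it never happens for $H_a$ if $2\le d\le4$.

\subsection{Periodic boundary pairs and the main results}

Let $d\ge2$ and $X:=\R^d/\Lat$. We identify measures on $X$ with periodic
measures on $\R^d$. The dual lattice is
$\Lat^*=\{q: q\cdot\Lat\subset2\pi\mathbb Z\}$, and
$\hat\nu(q):=\int_X\e^{-\im q\cdot x}\dd\nu$ for $q\in\Lat^*$.

\begin{definition}
A finite real Borel measure $\nu$ on $X$ is \emph{admissible} if the map
$u\mapsto u$ on $C^\infty(X)$ extends to a compact operator
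\[
 \Gamma\colon\Sob(X)\longrightarrow\G:=\Lp2(X,|\nu|).
\]
\end{definition}

Then $(\Gamma,\G)$ is a (possibly generalised) boundary pair in the sense
of~\cite{P16}. Admissibility is equivalent to $|\nu|$ having relative form bound
$0$, see~\eqref{eq:inf}. Hence the form $\|\nabla u\|^2+\int|u|^2\dd\nu$ on
$\Sob(\R^d)$ defines a self-adjoint operator $H=-\Delta+\nu$, bounded from
below. Its spectrum is a locally finite union of compact intervals, the
\emph{bands}. Our main result is the following:

\begin{theorem}\label{thm:main}
Let $\nu$ be admissible. Assume that
\begin{enumerate}
\item $d=2$ or $d=3$, or
\item $d=4$ and $\sum_{q\ne0}|\hat\nu(q)|^2|q|^{-\alpha}<\infty$ for some
 $\alpha<3/2$.
\end{enumerate}
Then $\spec H$ contains a half-line and has only finitely many gaps. More
precisely, there is $c>0$, depending only on $\Lat$, such that for all
sufficiently large $\lambda$ the interval
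\[
 \bigl[\lambda-c\lambda^{(3-d)/4},\ \lambda+c\lambda^{(3-d)/4}\bigr]
\]
is contained in each of at least $c\lambda^{(d-1)/4}$ bands.
\end{theorem}

The theorem applies to~\eqref{eq:leaky} for $d=2,3,4$, and for this example we
also bound the position of the last gap in terms of the coupling
(Theorem~\ref{thm:leaky}). In arbitrary dimension we have a weaker statement:

\begin{theorem}\label{thm:ids}
Let $d\ge3$, let $\nu$ be admissible, and set
$\bar\nu:=\nu(X)/\operatorname{vol}X$. The integrated density of states of $H$
equals
\[
 (2\pi)^{-d}\omega_d\,(\lambda-\bar\nu)^{d/2}+o(\lambda^{d/2-1})
 \qquad(\lambda\to\infty),
\]
where $\omega_d$ is the volume of the unit ball. If $\spec H$ has infinitely
many gaps, then their lengths tend to zero.
\end{theorem}

\subsection{Idea of the proof and outlook}

In a gap, the number of Floquet eigenvalues below $\lambda=\rho^2$ does not
depend on the quasi-momentum $\theta$. For $\nu=0$ this number counts the points
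of a shifted lattice in a ball, and it fluctuates by at least
$c\rho^{(d-1)/2}$ in the mean. It therefore suffices to show that $\nu-\bar\nu$
changes the count by $o(\rho^{(d-1)/2})$ in the mean.

The case $d=3$ is critical. Here even a constant potential changes the count by
the order $\rho$ of the fluctuation. Moreover, a singular measure cannot be
approximated by smooth potentials in total variation. A Hilbert--Schmidt
estimate in the space of plane waves uses the vanishing of the mean value, but
loses a factor $\log^2\rho$. The corresponding estimate in the boundary space
$\G$ loses no logarithm, but does not see the mean value. We combine the two.
Frequencies away from the Fermi sphere are removed in $\G$. Up to an operator of
controlled rank, this only replaces $\nu$ by approximately $\nu\pm\eps|\nu|$.
The remaining frequencies are then treated in the space of plane waves.

We do \emph{not} prove the finiteness of the number of gaps for $d\ge5$, nor for
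all admissible measures if $d=4$. For hypersurfaces our error is
$O(\rho^{d-3+\eps})$, and this is below the fluctuation only for $d<5$.

\subsection{Related works}

For potentials which are functions, the conjecture was proved for $d=2$ by Popov
and Skriganov~\cite{PoS81} and by Dahlberg and Trubowitz~\cite{DT82}, for $d=3$
by Skriganov~\cite{Sk85}, and for $d=4$ by Helffer and Mohamed~\cite{HM98}.
Parnovski~\cite{Pa08} proved it in all dimensions for smooth potentials; see
also~\cite{Ve15} and the survey~\cite{Ku16}. Karpeshina's perturbation
theory~\cite{Ka97} covers classes of unbounded potentials, including Coulomb
singularities for $d=3$. We are not aware of an earlier treatment of general
measures, or of arbitrary periodic leaky surfaces.

The reduction to an averaged estimate of counting functions is not new. We take
it from~\cite{DT82} and from Parnovski and Sobolev~\cite{PS01a,PS01b}, which are
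the works closest to ours. Lemma~\ref{lem:lattice} is also found there; its
Fourier argument goes back to Kendall~\cite{Ke48}. Our contribution consists of
the estimates in Section~\ref{sec:av}, above all Theorem~\ref{thm:crit}.

Schr\"odinger operators with measure potentials and their resolvent formula are
studied in~\cite{BEKS94}, and the absolute continuity of the spectrum of doubly
periodic leaky graphs is shown in~\cite{BSS01}. Lemma~\ref{lem:inertia} is the
classical inertia formula for Schur complements. It is a finite-dimensional form
of the Birman--Schwinger principle in a gap (see~\cite{Pu09}), and of
Friedlander's way of counting eigenvalues with the Dirichlet-to-Neumann
operator~\cite{Fr91}.

\subsection{Structure of this article}

Section~\ref{sec:bp} sets up the fibre operators and the Neumann-to-Dirichlet
operator. Section~\ref{sec:count} contains two counting lemmas. The averaged
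estimates are proved in Section~\ref{sec:av}, and Theorems~\ref{thm:main}
and~\ref{thm:ids} in Section~\ref{sec:gaps}. Examples follow in
Section~\ref{sec:ex}.

\section{Periodic boundary pairs}\label{sec:bp}

\subsection{Preliminaries: fibre operators and counting functions}

After a dilation and a shift of the spectral parameter, we may and will assume
in Sections~\ref{sec:bp}--\ref{sec:gaps} that
\begin{equation}\label{eq:norm}
 \operatorname{vol}X=1,\qquad \nu(X)=0.
\end{equation}
Subtracting a multiple of the Lebesgue measure preserves admissibility and does
not change $\hat\nu(q)$ for $q\ne0$. We write
\[
 \sigma:=|\nu|,\qquad \nu=J\sigma,\qquad J\colon X\to\{-1,1\}.
\]
Throughout, $\rho\ge2$. In Sections~\ref{sec:bp}--\ref{sec:gaps}, the letter $C$
denotes constants depending only on $d$ and $\Lat$.

Admissibility is equivalent to the following property: for each $\eps>0$ there
is $b_\eps$ with
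\begin{equation}\label{eq:inf}
 \int_X|u|^2\dd\sigma\le\eps\|u\|_{\Sob}^2+b_\eps\|u\|^2,
 \qquad u\in C^\infty(X).
\end{equation}
Indeed, \eqref{eq:inf} implies compactness by Rellich's theorem. Conversely, if
$\Gamma$ is bounded and~\eqref{eq:inf} fails, there are unit vectors $u_n$ in
$\Sob$ with $\|u_n\|\to0$ and $\|\Gamma u_n\|^2\ge\eps$. They tend weakly to
$0$, so $\Gamma$ is not compact.

Fix a half-open fundamental parallelepiped $F$ of $\Lat$, and identify $\G$ with
$\Lp2(F,\sigma)$. For $\theta\in X^*:=\R^d/\Lat^*$, the plane waves
$e_\xi(x)=\e^{\im\xi\cdot x}$, $\xi\in\theta+\Lat^*$, form an orthonormal basis
of $\Lp2(F)$. Let $\T_R=\T_R(\theta)$ be the span of those with $|\xi|\le R$,
and let $\Sob_\theta$ be the closure of $\bigcup_R\T_R$ in the
$\Sob$-norm on $F$. We again write $\Gamma$ for the boundary map
$\Sob_\theta\to\G$. Applying~\eqref{eq:inf} to $\e^{-\im\theta\cdot x}u$, with
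$\theta$ in a bounded cell, we obtain
\begin{equation}\label{eq:beta}
 \beta(\rho):=\sup_\theta\ \sup_{0\ne u\in\Sob_\theta}
 \frac{\|\Gamma u\|_\G^2}{\|\nabla u\|^2+\rho^2\|u\|^2}
 \longrightarrow0\qquad(\rho\to\infty).
\end{equation}

Let $H_\theta$ be the operator in $\Lp2(F)$ associated with the form
$\|\nabla u\|^2+\langle J\Gamma u,\Gamma u\rangle_\G$ on $\Sob_\theta$. It has
compact resolvent. By the min-max principle, its eigenvalues
$E_1(\theta)\le E_2(\theta)\le\dots$ are continuous on $X^*$ and tend to
infinity uniformly in $\theta$. The Floquet transform
$u_\theta(x)=\sum_{\gamma\in\Lat}u(x+\gamma)\e^{-\im\theta\cdot\gamma}$
decomposes each of the forms $\|u\|^2$, $\|\nabla u\|^2$, $\int|u|^2\dd\sigma$
and $\int|u|^2\dd\nu$. Consequently, the bound~\eqref{eq:beta} also holds on
$\R^d$, the operator $H$ is the direct integral of the $H_\theta$, and $\spec H$
is the union of the bands $E_j(X^*)$.

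We denote the mean value over $\theta\in X^*$ by $\av{\cdot}$. For $f\ge0$ or
$f$ integrable we have
\begin{equation}\label{eq:unfold}
 \Bigl\langle\sum_{\xi\in\theta+\Lat^*}f(\xi)\Bigr\rangle
 =(2\pi)^{-d}\int_{\R^d}f(\xi)\dd\xi .
\end{equation}
Set $N(\lambda,\theta):=\#\{j:E_j(\theta)<\lambda\}$ and
$N_0(\lambda,\theta):=\#\{\xi\in\theta+\Lat^*:|\xi|^2<\lambda\}$. Then
$\av{N(\lambda,\cdot)}$ is the integrated density of states of $H$, and
\[
 W(\lambda):=\av{N_0(\lambda,\cdot)}=(2\pi)^{-d}\omega_d\lambda^{d/2}.
\]
The quantity to be estimated is
\begin{equation}
 \mathcal R(\rho):=\av{|N(\rho^2,\cdot)-N_0(\rho^2,\cdot)|}.
\end{equation}

All counting will be done with matrices. Put
\[
 t=t(\xi):=|\xi|^2-\rho^2 .
\]
The form of $H_\theta-\rho^2$ on $\T_R$ has the matrix $D+V$, where $D$ is
diagonal with entries $t(\xi)$ and
$\langle Ve_\xi,e_{\xi+q}\rangle=\hat\nu(q)$. Let $\ind$ denote the number of
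negative eigenvalues. Since $\bigcup_R\T_R$ is a form core, we have for fixed
$\rho$, $\theta$ and all sufficiently large $R\ge2\rho$
\begin{equation}\label{eq:galerkin}
 N(\rho^2,\theta)=\ind(D+V),\qquad N_0(\rho^2,\theta)=\ind D .
\end{equation}
We always choose $R$ in this way. None of our bounds will depend on $R$.

\subsection{Energy of an admissible measure}

\begin{lemma}\label{lem:energy}
We have
\begin{equation}\label{eq:en1}
 \sum_{0<|q|\le4\rho}\frac{|\hat\nu(q)|^2+|\hat\sigma(q)|^2}{|q|}=o(\rho).
\end{equation}
If $d\ge3$, then also
\begin{equation}\label{eq:en2}
 \int_F\int_{|x-y|\le1}\min\{\rho,|x-y|^{-1}\}^{d-1}\dd\sigma(y)\dd\sigma(x)
 =o(\rho).
\end{equation}
\end{lemma}

\begin{proof}
The functionals $u\mapsto\int u\dd\nu$ and $u\mapsto\int u\dd\sigma$ are bounded
on $\Sob(X)$. Hence
\[
 \sum_{q\ne0}\bigl(|\hat\nu(q)|^2+|\hat\sigma(q)|^2\bigr)|q|^{-2}<\infty,
\]
and~\eqref{eq:en1} follows by dominated convergence.

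Let $p_\tau(x)=(4\pi\tau)^{-d/2}\e^{-|x|^2/4\tau}$. For any finite real measure
$\mu$ on $X$, Poisson summation gives
\begin{equation}\label{eq:heat}
 \int_F\int_{\R^d}p_\tau(x-y)\dd\mu(y)\dd\mu(x)
 =\sum_q\e^{-\tau|q|^2}|\hat\mu(q)|^2 .
\end{equation}
For $\mu=\sigma$ the right hand side is integrable over $0<\tau<1$. Since
$\int_0^1p_\tau(x)\dd\tau\ge C^{-1}|x|^{2-d}$ for $|x|\le1$, the function
$|x-y|^{2-d}$ is integrable over the region in~\eqref{eq:en2}. In particular,
the diagonal is a null set. Finally,
\[
 \rho^{-1}\min\{\rho,r^{-1}\}^{d-1}\le r^{2-d}\min\{1,(\rho r)^{-1}\},
\]
so dominated convergence yields~\eqref{eq:en2}.
\end{proof}

\subsection{The Neumann-to-Dirichlet operator and its parts}

For a real function $g$ on $\R^d$, define an operator in $\G$ by
\[
 K_\theta[g]:=\sum_{\xi\in\theta+\Lat^*}
 g(\xi)\,\langle\,\cdot\,,\Gamma e_\xi\rangle_\G\,\Gamma e_\xi .
\]
Thus $K_\theta[1/t]=\Gamma(-\Delta_\theta-\rho^2)^{-1}\Gamma^*$ is the
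Neumann-to-Dirichlet operator of~\cite{P16} at the energy $\rho^2$. Factorising
through the compact operator $\Gamma(-\Delta_\theta+\rho^2)^{-1/2}$, we see that
\begin{equation}\label{eq:Knorm}
 |g(\xi)|\le\frac M{|\xi|^2+\rho^2}\quad\text{for all $\xi$}
 \qquad\Longrightarrow\qquad \|K_\theta[g]\|\le M\beta(\rho),
\end{equation}
and that the series converges in norm in this case. We will combine this with
\begin{equation}\label{eq:high}
 t(\xi)\ge\tfrac12(|\xi|^2+\rho^2)\qquad\text{for }|\xi|\ge2\rho .
\end{equation}

If $g$ is a Schwartz function and
$k(x)=(2\pi)^{-d}\int g(\xi)\e^{\im\xi\cdot x}\dd\xi$, then $K_\theta[g]$ has
the integral kernel
\begin{equation}\label{eq:kernel}
 \sum_{\xi\in\theta+\Lat^*}g(\xi)\e^{\im\xi\cdot(x-y)}
 =\sum_{\gamma\in\Lat}k(x-y+\gamma)\e^{-\im\theta\cdot\gamma}.
\end{equation}
By Parseval's identity in $\theta$, its Hilbert--Schmidt norm satisfies
\begin{equation}\label{eq:KHS}
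 \av{\|K_\theta[g]\|_2^2}
 =\int_F\int_{\R^d}|k(x-y)|^2\dd\sigma(y)\dd\sigma(x).
\end{equation}

\section{Counting eigenvalues}\label{sec:count}

For a compact self-adjoint operator $B$ and $s>0$, let $n(s,B)$ be the number of
its eigenvalues of modulus at least $s$. The singular values fulfil
$s_j(B+B')\le s_j(B)+\|B'\|$. Hence, with the Schatten norms $\|\cdot\|_p$,
\begin{equation}\label{eq:weyl}
 \|B'\|\le s/2\qquad\Longrightarrow\qquad
 n(s,B+B')\le(2/s)^p\|B\|_p^p\qquad(p=1,2).
\end{equation}
Recall also that a Hermitian perturbation of rank $r$ changes $\ind$ by at
most $r$.

The first lemma counts in the space of plane waves.

\begin{lemma}\label{lem:ind}
Let $D$ be a real diagonal matrix, $V$ a Hermitian matrix and $\delta>0$. Let
$w$ be diagonal with entries $\max\{|D_{ii}|,\delta\}$. Then
\[
 |\ind(D+V)-\ind D|\le\#\{i:|D_{ii}|<\delta\}+n(1,w^{-1/2}Vw^{-1/2}).
\]
\end{lemma}

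\begin{proof}
Let $S$ be the sign of $D$, with the convention that the sign of $0$ is $1$.
Then $\ind S=\ind D$, and the rank of $Sw-D$ is the first term on the right.
The matrix $Sw+V$ is congruent to $S+B$, where $B=w^{-1/2}Vw^{-1/2}$. Write
$B=B_0+B_1$ with Hermitian matrices such that $\|B_0\|<1$ and $B_1$ has rank
$n(1,B)$. As $S+\tau B_0$ is invertible for $0\le\tau\le1$, we have
$\ind(S+B_0)=\ind S$. The claim follows.
\end{proof}

The second lemma transfers the count to the boundary space, and back.

\begin{lemma}\label{lem:inertia}
Let $D$ and $A$ be invertible Hermitian operators in finite-dimensional Hilbert
spaces, and let $\Gamma$ map the first space into the second. Then
\[
 \ind(D+\Gamma^*A^{-1}\Gamma)-\ind D
 =\ind(-A-\Gamma D^{-1}\Gamma^*)-\ind(-A).
\]
\end{lemma}

\begin{proof}
The block matrix
$\bigl(\begin{smallmatrix}D&\Gamma^*\\ \Gamma&-A\end{smallmatrix}\bigr)$ is
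congruent both to $(D+\Gamma^*A^{-1}\Gamma)\oplus(-A)$ and to
$D\oplus(-A-\Gamma D^{-1}\Gamma^*)$.
\end{proof}

\section{Averaged estimates of the counting function}\label{sec:av}

\subsection{Integrals over spherical shells}

\begin{lemma}\label{lem:shell}
Let $h\ge0$ be integrable on $\R$. Then
\begin{equation}\label{eq:shell1}
 \int_{|\xi|\le2\rho}h(t(\xi))\dd\xi\le C\rho^{d-2}\|h\|_{\Lp1}.
\end{equation}
If $d\ge3$ and $q\ne0$, then
\begin{equation}\label{eq:shell2}
 \int_{|\xi|\le2\rho}h(t(\xi))\,h(t(\xi+q))\dd\xi
 \le C\,\frac{\rho^{d-3}}{|q|}\,\|h\|_{\Lp1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate follows by using polar coordinates. For the second, let $s$
be the component of $\xi$ in the direction of $q$, and let $r$ be the distance
of $\xi$ from $\R q$. After integrating out the angles, the volume element is a
constant times $r^{d-2}\dd r\dd s$. The map from $(s,r)$ to
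\[
 t=s^2+r^2-\rho^2,\qquad t'=t(\xi+q)=t+2|q|s+|q|^2
\]
is injective for $r>0$, and its Jacobian has modulus $4r|q|$. The volume element
thus becomes a constant times $r^{d-3}|q|^{-1}\dd t\dd t'$, and $r\le2\rho$.
\end{proof}

In particular, \eqref{eq:unfold} and~\eqref{eq:shell1} give
\begin{equation}\label{eq:window}
 \av{\#\{\xi\in\theta+\Lat^*:|t(\xi)|<\delta\}}\le C\delta\rho^{d-2}
 \qquad(0<\delta\le\rho^2).
\end{equation}

\subsection{Estimates with a logarithmic loss}

\begin{proposition}\label{prp:plane}
If $d=2$ and $\beta(\rho)\le1/4$, then
$\mathcal R(\rho)\le C(1+\sigma(X))\log\rho$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ind} to~\eqref{eq:galerkin} with $\delta=1$, so that
$w(\xi)=\max\{|t(\xi)|,1\}$. The mean of the first term is bounded
by~\eqref{eq:window}. Let $\Gamma_R$ be the restriction of $\Gamma$ to $\T_R$.
Since $\pm V\le\Gamma_R^*\Gamma_R$, we have
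\[
 n(1,w^{-1/2}Vw^{-1/2})\le2n(1,w^{-1/2}\Gamma_R^*\Gamma_Rw^{-1/2})
 =2n\bigl(1,K_\theta[\one_{|\xi|\le R}/w]\bigr).
\]
By~\eqref{eq:Knorm} and~\eqref{eq:high}, the frequencies $|\xi|>2\rho$
contribute an operator of norm at most $2\beta(\rho)\le1/2$. The others
contribute a non-negative operator with trace
$\sigma(X)\sum_{|\xi|\le2\rho}1/w(\xi)$. The mean of this trace is at most
$C\sigma(X)\log\rho$ by~\eqref{eq:unfold} and~\eqref{eq:shell1}. Now
use~\eqref{eq:weyl} with $p=1$.
\end{proof}

\begin{proposition}\label{prp:log}
Let $d\ge3$, $1\le\alpha\le2$ and
$S_\alpha:=\sum_{q\ne0}|\hat\nu(q)|^2|q|^{-\alpha}$. If $\beta(\rho)\le1/4$,
then
\[
 \mathcal R(\rho)\le C(1+S_\alpha)\,\rho^{d-4+\alpha}\log^2\rho .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ind} to~\eqref{eq:galerkin} with $\delta=1/\rho$. The mean
of the first term is at most $C\rho^{d-3}$. Write $w^{-1/2}Vw^{-1/2}=B+B'$,
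where $B'$ is the compression to the frequencies $|\xi|>2\rho$.
By~\eqref{eq:beta} and~\eqref{eq:high}, $\|B'\|\le2\beta(\rho)\le1/2$. In view
of~\eqref{eq:weyl}, it remains to estimate the mean of the right hand side of
\[
 \|B\|_2^2\le2\sum_{q\ne0}|\hat\nu(q)|^2
 \sum_{|\xi|\le2\rho}\frac1{w(\xi)w(\xi+q)} .
\]
Here we have used $\hat\nu(0)=0$. Denote the mean of the inner sum by $I(q)$.

If $|q|\le5\rho$, then $|t(\xi)|$ and $|t(\xi+q)|$ are at most $48\rho^2$.
We use~\eqref{eq:shell2} with
$h(t)=\one_{|t|\le48\rho^2}/\max\{|t|,1/\rho\}$ and obtain
\[
 I(q)\le C\rho^{d-3}|q|^{-1}\log^2\rho
 \le C\rho^{d-4+\alpha}|q|^{-\alpha}\log^2\rho .
\]
If $|q|>5\rho$, then $t(\xi+q)\ge|q|^2/4$, and~\eqref{eq:shell1} gives
\[
 I(q)\le C\rho^{d-2}|q|^{-2}\log\rho
 \le C\rho^{d-4+\alpha}|q|^{-\alpha}\log\rho .
\]
Summation over $q$ completes the proof.
\end{proof}

\subsection{The estimate for all admissible measures}

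For a general admissible measure only $S_2$ is known to be finite, and
Proposition~\ref{prp:log} gives $O(\rho^{d-2}\log^2\rho)$. This is not
sufficient for $d=3$. We now prove:

\begin{theorem}\label{thm:crit}
If $d\ge3$ and $\nu$ is admissible with $\nu(X)=0$, then
$\mathcal R(\rho)=o(\rho^{d-2})$.
\end{theorem}

Fix a non-zero radial function $\psi\ge0$ in $C_c^\infty(\{|x|<1\})$. Its
Fourier transform $\varphi(\eta)=\int\psi(x)\cos(\eta\cdot x)\dd x$ is a
positive constant on the unit sphere. We normalise $\psi$ so that this constant
is $1$. Then
\begin{equation}\label{eq:phi}
 \frac{|1-\varphi(\eta)|}{\bigl||\eta|^2-1\bigr|}\le\frac C{|\eta|^2+1}.
\end{equation}
For a parameter $T\ge1$, define
\[
 g_1(\xi):=\frac{T^2}{t(t^2+T^2)}\,\one_{|\xi|\le2\rho},\qquad
 g_2(\xi):=\frac{t}{t^2+T^2}\,\varphi(\xi/\rho),\qquad t=t(\xi).
\]
The function $g_1$ carries the singularity of $1/t$ on the Fermi sphere. The
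operator $K_\theta[g_2]$ is the real part of the Neumann-to-Dirichlet operator
at the complex energy $\rho^2+\im T$, with its kernel smoothed on the scale
$1/\rho$.

\begin{lemma}\label{lem:far}
For $d\ge3$ and fixed $T$, we have
\[
 \limsup_{\rho\to\infty}\rho^{2-d}\av{\|K_\theta[g_2]\|_2^2}
 \le\frac{C\sigma(X)^2}{T}.
\]
\end{lemma}

\begin{proof}
Let $\rho^2\ge T$ and $z=\rho^2+\im T$. The function $g_2$ is a Schwartz
function, and its inverse Fourier transform is
$k=(\operatorname{Re}G_z)*\psi_\rho$. Here $\psi_\rho(x)=\rho^d\psi(\rho x)$,
and
\[
 G_z(x)=\frac\im4\Bigl(\frac{\sqrt z}{2\pi|x|}\Bigr)^{d/2-1}
 H^{(1)}_{d/2-1}(\sqrt z\,|x|)
\]
is the kernel of $(-\Delta-z)^{-1}$ on $\R^d$. For $m\ge1/2$ and $\zeta$ in the
first quadrant, the Hankel function satisfies the standard bound
$|H^{(1)}_m(\zeta)|\le C_m(|\zeta|^{-m}+|\zeta|^{-1/2})
\e^{-\operatorname{Im}\zeta}$. Moreover, $\rho\le|\sqrt z|\le2^{1/4}\rho$ and
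$\operatorname{Im}\sqrt z=T/(2\operatorname{Re}\sqrt z)\ge T/(3\rho)$.
Therefore
\[
 |G_z(x)|\le C\bigl(|x|^{2-d}+\rho^{(d-3)/2}|x|^{(1-d)/2}\bigr)
 \e^{-T|x|/(3\rho)} .
\]
For $|x|\ge1/\rho$ the second summand dominates. As $\psi_\rho$ is supported in
$\{|x|\le1/\rho\}$ and $T\le\rho^2$, the same bound holds for $k(x)$ if
$|x|\ge2/\rho$. For $|x|\le2/\rho$ we have
$|k(x)|\le C\rho^d\int_{|y|\le3/\rho}|G_z(y)|\dd y\le C\rho^{d-2}$. Altogether,
\[
 |k(x)|^2\le C\rho^{d-3}\min\{\rho,|x|^{-1}\}^{d-1}\e^{-T|x|/(2\rho)} .
\]

We insert this in~\eqref{eq:KHS}. By~\eqref{eq:en2}, the region $|x-y|\le1$
contributes $o(\rho^{d-2})$. By periodicity, the shell
$\{y:j\le|x-y|<j+1\}$ has $\sigma$-measure at most $Cj^{d-1}\sigma(X)$ for
$j\ge1$. Hence the remaining region contributes at most
\[
 C\sigma(X)^2\rho^{d-3}\sum_{j\ge1}\e^{-Tj/(2\rho)}
 \le C\sigma(X)^2\rho^{d-2}/T .\qedhere
\]
\end{proof}

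\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We may assume that $\sigma\ne0$. Fix $0<\eps\le1/2$ and $T\ge1$. We only
consider those $\theta$ for which $t(\xi)\ne0$ for all $\xi\in\theta+\Lat^*$;
for each $\rho$, the others form a null set. Choose $R$ as
in~\eqref{eq:galerkin}.

\emph{Step 1: splitting the Neumann-to-Dirichlet operator.}
We have $\one_{|\xi|\le R}/t=g_1+g_2+g_3$, where
\[
 g_3=\bigl(1-\varphi(\xi/\rho)\bigr)\frac t{t^2+T^2}
 +\frac{T^2}{t(t^2+T^2)}\one_{|\xi|>2\rho}-\frac1t\one_{|\xi|>R}.
\]
By~\eqref{eq:phi} and~\eqref{eq:high}, $|g_3|\le C/(|\xi|^2+\rho^2)$. Hence
$\|K_\theta[g_3]\|\le C\beta(\rho)\le\eps/2$ for large $\rho$, uniformly in
$\theta$ and $R$. Put
\[
 K:=K_\theta[\one_{|\xi|\le R}/t],\qquad K_1:=K_\theta[g_1],\qquad
 r(\theta):=4\eps^{-2}\|K_\theta[g_2]\|_2^2 .
\]
It follows from~\eqref{eq:weyl} that
\begin{equation}\label{eq:step1}
 n(\eps,K-K_1)\le r(\theta).
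\end{equation}

\emph{Step 2: comparison in the boundary space.}
Let $\G_R\subset\G$ be spanned by the functions $\Gamma e_\xi$ and
$J\Gamma e_\xi$ with $|\xi|\le R$. This space is finite-dimensional, is
invariant under $J$, and contains the ranges of $K$ and $K_1$. In this step,
indices of operators in $\G$ are taken on $\G_R$. The operators
$A_\pm:=J\pm\eps$ are invertible, and $\ind(-A_\pm)=\ind(-J)$.
By~\eqref{eq:step1}, $K-K_1$ is the sum of a Hermitian operator of norm at most
$\eps$ and one of rank at most $r(\theta)$. Consequently,
\begin{equation}\label{eq:sandwich}
 \ind(-A_--K_1)-r(\theta)\le\ind(-J-K)\le\ind(-A_+-K_1)+r(\theta).
\end{equation}

Lemma~\ref{lem:inertia} on $\T_R$, with $A=J=J^{-1}$, gives
\[
 \ind(-J-K)-\ind(-J)=N(\rho^2,\theta)-N_0(\rho^2,\theta).
\]
Now let $D_1$ be the diagonal matrix on $\T_{2\rho}$ with entries
$1/g_1=t(1+t^2/T^2)$. The same lemma on $\T_{2\rho}$, with $A=A_\pm$, gives
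\[
 \ind(-A_\pm-K_1)-\ind(-A_\pm)=\ind(D_1+V_\pm)-\ind D_1 ,
\]
where $V_\pm$ is the matrix of the form $\int_F|u|^2\dd\nu_\pm$ on $\T_{2\rho}$
and
\[
 \nu_\pm:=(J\pm\eps)^{-1}\sigma=\frac{\nu\mp\eps\sigma}{1-\eps^2}.
\]
Thus~\eqref{eq:sandwich} implies
\begin{equation}\label{eq:step2}
 |N(\rho^2,\theta)-N_0(\rho^2,\theta)|
 \le r(\theta)+\max_\pm|\ind(D_1+V_\pm)-\ind D_1| .
\end{equation}

\emph{Step 3: the frequencies near the Fermi sphere.}
Set $\delta:=3\eps\sigma(X)$ and
\[
 h(t):=1/\max\{|t|(1+t^2/T^2),\,\delta\}.
\]
Note that $h$ is integrable on $\R$ and does not depend on $\rho$. We apply
Lemma~\ref{lem:ind} to $D_1$ and $V_\pm$; then $w^{-1}$ has the entries
$h(t(\xi))$. Since $\nu(X)=0$, the diagonal entries of $V_\pm$ have modulus
$\eps\sigma(X)/(1-\eps^2)\le\delta/2$. So the diagonal part of
$w^{-1/2}V_\pm w^{-1/2}$ has norm at most $1/2$. Using~\eqref{eq:weyl} with
$p=2$ for the off-diagonal part, we bound the maximum in~\eqref{eq:step2} by
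\[
 \#\{\xi:|t(\xi)|<\delta\}
 +C\sum_{0<|q|\le4\rho}\bigl(|\hat\nu(q)|^2+|\hat\sigma(q)|^2\bigr)
 \sum_{|\xi|\le2\rho}h(t(\xi))\,h(t(\xi+q)).
\]
By~\eqref{eq:window}, \eqref{eq:unfold} and~\eqref{eq:shell2}, the mean of this
expression is at most
\[
 C\delta\rho^{d-2}+C\|h\|_{\Lp1}^2\,\rho^{d-3}
 \sum_{0<|q|\le4\rho}\frac{|\hat\nu(q)|^2+|\hat\sigma(q)|^2}{|q|}
\]
for large $\rho$. The second term is $o(\rho^{d-2})$ by~\eqref{eq:en1}.

\emph{Step 4: conclusion.}
Averaging~\eqref{eq:step2} and using Lemma~\ref{lem:far}, we arrive at
\[
 \limsup_{\rho\to\infty}\rho^{2-d}\mathcal R(\rho)
 \le\frac{C\sigma(X)^2}{\eps^2T}+C\eps\sigma(X).
\]
Let first $T\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Absence of gaps at high energy}\label{sec:gaps}

We include the short proof of the following known fact
(see~\cite{DT82,PS01a}).

\begin{lemma}\label{lem:lattice}
Let $d\in\{2,3,4\}$. There are $c_0>0$ and $\rho_0\ge2$, depending only on
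$\Lat$, such that
\[
 \av{|N_0(\rho^2,\cdot)-W(\rho^2)|}\ge4c_0\rho^{(d-1)/2}
 \qquad\text{for }\rho\ge\rho_0 .
\]
\end{lemma}

\begin{proof}
For $0\ne\gamma\in\Lat$, the left hand side is at least the modulus of the
Fourier coefficient
\[
 \av{N_0(\rho^2,\theta)\e^{\im\theta\cdot\gamma}}
 =(2\pi)^{-d}\int_{|\xi|<\rho}\e^{\im\xi\cdot\gamma}\dd\xi
 =c_\gamma\rho^{(d-1)/2}\bigl(\cos(\rho|\gamma|-\phi)+O(1/\rho)\bigr).
\]
Here $c_\gamma>0$ and $\phi=(d+1)\pi/4$, by the asymptotics of the Bessel
function of order $d/2$. We use this for one fixed $\gamma$ and for $2\gamma$.
If $\cos(s-\phi)=0$, then $|\cos(2s-\phi)|=|\cos\phi|$, which is non-zero for
$d=2,3,4$. Hence the periodic function $|\cos(s-\phi)|+|\cos(2s-\phi)|$ has a
positive minimum.
\end{proof}

\begin{proposition}\label{prp:criterion}
Let $d\in\{2,3,4\}$, $\rho\ge\rho_0$ and
$\mathcal R(\rho)\le c_0\rho^{(d-1)/2}$. Then
\begin{equation}\label{eq:maxmin}
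 \max_\theta N(\rho^2,\theta)\ge W(\rho^2)+c_0\rho^{(d-1)/2},\qquad
 \min_\theta N(\rho^2,\theta)\le W(\rho^2)-c_0\rho^{(d-1)/2}.
\end{equation}
In particular, $\rho^2\in\spec H$.
\end{proposition}

\begin{proof}
The function $N_0-W$ has mean zero. By Lemma~\ref{lem:lattice}, its positive
part and its negative part both have mean at least $2c_0\rho^{(d-1)/2}$. Hence
the positive and the negative part of $N-W$ both have mean at least
$c_0\rho^{(d-1)/2}$, which proves~\eqref{eq:maxmin}. As $N(\rho^2,\cdot)$ is not
constant, some $E_j$ takes a value below $\rho^2$ and a value not below
$\rho^2$. Since $E_j$ is continuous and $X^*$ is connected, $E_j$ takes the
value $\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In all cases $\mathcal R(\rho)=o(\rho^{(d-1)/2})$. For $d=2$ this follows from
Proposition~\ref{prp:plane}, and for $d=3$ it is Theorem~\ref{thm:crit}. For
$d=4$ it follows from Proposition~\ref{prp:log}, since we may assume
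$1\le\alpha<3/2$. Thus~\eqref{eq:maxmin} holds for all large $\rho$.

Let $\lambda_\pm=\lambda\pm c\lambda^{(3-d)/4}$ with $0<c\le1$. For large
$\lambda$ we have $W(\lambda_+)-W(\lambda_-)\le Cc\lambda^{(d-1)/4}$. Choose
$c\le c_0$ with $Cc\le c_0/2$. By~\eqref{eq:maxmin}, for large $\lambda$ there
are $\theta_1$ and $\theta_2$ such that
\[
 N(\lambda_-,\theta_1)-N(\lambda_+,\theta_2)\ge c_0\lambda^{(d-1)/4}.
\]
For each $j$ with $N(\lambda_+,\theta_2)<j\le N(\lambda_-,\theta_1)$ we have
$E_j(\theta_1)<\lambda_-$ and $E_j(\theta_2)\ge\lambda_+$. So the $j$-th band
contains $[\lambda_-,\lambda_+]$. Finally, the shift by $\bar\nu$ made
in~\eqref{eq:norm} is absorbed by halving $c$ and increasing the threshold for
$\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ids}]
Under the normalisation~\eqref{eq:norm}, Theorem~\ref{thm:crit} gives
\[
 \bigl|\av{N(\lambda,\cdot)}-W(\lambda)\bigr|
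 \le\mathcal R(\sqrt\lambda)=o(\lambda^{d/2-1}),
\]
which is the asserted formula. For fixed $\ell>0$ we have
$W(\lambda+\ell)-W(\lambda)\ge C^{-1}\ell\lambda^{d/2-1}$. Hence
$\av{N(\lambda+\ell,\cdot)}>\av{N(\lambda,\cdot)}$ for all large $\lambda$, and
$[\lambda,\lambda+\ell]$ meets $\spec H$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $\nu$ need not have mean zero.

\subsection{Measures with a dimension bound}

\begin{proposition}\label{prp:frostman}
Let $d-2<s\le d$, and assume that $|\nu|(B(x,r))\le Mr^s$ for all $x\in\R^d$ and
$0<r\le1$. Then $\nu$ is admissible, and
\[
 \beta(\rho)\le CM\rho^{d-2-s},\qquad
 S_\alpha\le CM^2\quad\text{for }\alpha>d-s,
\]
where $C$ may also depend on $s$ and $\alpha$. In particular,
Theorem~\ref{thm:main} applies if $d=2$ and $s>0$, if $d=3$ and $s>1$, and if
$d=4$ and $s>5/2$.
\end{proposition}

\begin{proof}
Let $\sigma=|\nu|$. By periodicity, $\sigma(B(x,r))\le CM(r^s+r^d)$ for all
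$r>0$. Therefore
\begin{equation}\label{eq:heatbound}
 \sup_x\int_{\R^d}p_\tau(x-y)\dd\sigma(y)\le CM(1+\tau^{(s-d)/2}).
\end{equation}
The operator $K_\theta[\e^{-\tau|\xi|^2}]$ is defined for every finite measure
$\sigma$. By~\eqref{eq:kernel} and the Schur test, its norm obeys the
bound~\eqref{eq:heatbound}. Since
\[
 0\le K_\theta\Bigl[\frac{\one_{|\xi|\le R}}{|\xi|^2+\rho^2}\Bigr]
 \le\int_0^\infty\e^{-\tau\rho^2}K_\theta[\e^{-\tau|\xi|^2}]\dd\tau ,
\]
we get $\|\Gamma u\|_\G^2\le CM\rho^{d-2-s}(\|\nabla u\|^2+\rho^2\|u\|^2)$ on
each $\T_R$. This proves~\eqref{eq:inf} and the bound on $\beta$.

Next, \eqref{eq:heat} and~\eqref{eq:heatbound} yield
$\sum_q\e^{-\tau|q|^2}|\hat\nu(q)|^2\le CM^2\tau^{(s-d)/2}$ for $\tau\le1$.
Multiplying by $\tau^{\alpha/2-1}$ and integrating over $(0,1)$ gives the bound
on $S_\alpha$.
\end{proof}

This covers, for example, interactions carried by periodically repeated
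Ahlfors-regular Cantor sets of any positive dimension in the plane.

\subsection{Leaky graphs and leaky surfaces}

\begin{theorem}\label{thm:leaky}
Let $d\in\{2,3,4\}$, and let $Y$ and $H_a$ be as in~\eqref{eq:leaky}. Set $m=4$
if $d\le3$ and $m=8$ if $d=4$. For each $\eps>0$ there is a constant
$C_{Y,\eps}$ such that
\[
 \bigl[C_{Y,\eps}(1+\|a\|_\infty)^{m+\eps},\ \infty\bigr)\subset\spec H_a
\]
for every bounded real $\Lat$-periodic function $a$ on $Y$.
\end{theorem}

\begin{proof}
Let $A=1+\|a\|_\infty$, and let $\nu$ be the measure $a\dd S$ minus its mean
value. Constants may now depend on $Y$ and $\eps$.
Proposition~\ref{prp:frostman} applies with $s=d-1$ and $M=CA$. Thus
$\beta(\rho)\le1/4$ for $\rho\ge CA$, and $S_\alpha\le C_\alpha A^2$ for every
$\alpha>1$. By Propositions~\ref{prp:plane} and~\ref{prp:log}, for
$1<\alpha\le2$,
\[
 \frac{\mathcal R(\rho)}{\rho^{(d-1)/2}}\le
 \begin{cases}
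  CA\rho^{-1/2}\log\rho,&d=2,\\
  C_\alpha A^2\rho^{\alpha-2}\log^2\rho,&d=3,\\
  C_\alpha A^2\rho^{\alpha-3/2}\log^2\rho,&d=4.
 \end{cases}
\]
If $\alpha$ is sufficiently close to $1$, the right hand side is at most $c_0$
whenever $\rho^2\ge CA^{m+\eps}$. Proposition~\ref{prp:criterion} then shows
that $\rho^2\in\spec(-\Delta+\nu)$. Adding the mean value back shifts the
spectrum by at most $CA$, which is absorbed in the constant.
\end{proof}

\subsection{Additional potentials}

The hypotheses of Theorem~\ref{thm:main} are stable under sums. They are
satisfied by $V\dd x$ if $V\in\Lp p(X)$ is real, with $p>1$ for $d=2$ and
$p=d/2$ for $d=3,4$. Indeed, \eqref{eq:inf} follows from Sobolev's inequality
after splitting $V$ into a bounded part and a part of small norm, and for $d=4$
the Fourier coefficients of $V$ are square summable. Hence such a potential may
be added to any of the examples in dimensions $2$, $3$ and $4$ for which
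Theorem~\ref{thm:main} was shown to apply, and the spectrum still contains a
half-line.

\end{document}
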